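\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\adj}{adj}
\newcommand{\Step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Serfati solutions by iteration and reflection]
{Serfati solutions to the 2D Euler equations\\ by iteration and reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

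\begin{abstract}
We give a short proof that the 2D Euler equations, in the plane or outside a
smooth obstacle, have a unique global solution for every bounded initial
velocity with bounded vorticity, and that it depends continuously on the
data. The theorem is due to Serfati in the plane and to Ambrose, Kelliher,
Lopes Filho, and Nussenzveig Lopes outside an obstacle. We solve the Serfati
identity directly by Picard iteration, and treat the obstacle by the circle
theorem. No approximation of the data, theory of smooth solutions,
compactness argument, or estimate on the exterior Biot-Savart kernel is
needed.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}\label{S:Intro}

An ideal incompressible fluid filling a planar domain $\Omega$ has a
velocity $u$ and a pressure $p$ that obey the Euler equations,
\begin{equation}\label{e:Euler}
\left\{
\begin{array}{rl}
\partial_t u+u\cdot\nabla u+\nabla p=0 & \text{in }\Omega,\\
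\dv u=0 & \text{in }\Omega,\\
u\cdot n=0 & \text{on }\partial\Omega,\\
u(0)=u^0 & \text{in }\Omega,
\end{array}
\right.
\end{equation}
where $n$ is the unit normal pointing out of $\Omega$. The vorticity,
$\omega=\curl u=\partial_1u^2-\partial_2u^1$, is carried along by the fluid.

Yudovich \cite{Y} showed that in a bounded domain a bound on the initial
vorticity suffices for global existence and uniqueness. To carry his theory
to an unbounded domain one ordinarily assumes that $\omega$ decays, so that
$u$ can be computed from it by means of the Biot-Savart kernel
$K_\Omega(x,y)=\nabla_x^\perp G_\Omega(x,y)$. Here
$\nabla^\perp=(-\partial_2,\partial_1)$ and $G_\Omega$ is the Dirichlet
Green's function of $\Delta$. In the full plane, $K_\Omega(x,y)=K(x-y)$ with
\[
K=\nabla^\perp g,\qquad g(x)=\frac1{2\pi}\log|x|.
\]

Serfati \cite{Serfati} saw that in the plane no decay is required, provided
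that $u^0$ is bounded as well as $\omega^0=\curl u^0$. Ambrose, Kelliher,
Lopes Filho, and Nussenzveig Lopes \cite{AKLN} gave a full proof and extended
the theorem to the exterior of an obstacle. They replace the Biot-Savart law
by the \emph{Serfati identity},
\begin{equation}\label{e:Serfati}
\begin{split}
u^j(t,x)&-(u^0)^j(x)
=\int_\Omega a(x-y)K^j_\Omega(x,y)\bigl(\omega(t,y)-\omega^0(y)\bigr)\,dy\\
&-\int_0^t\!\!\int_\Omega\nabla_y\nabla_y^\perp
\bigl[(1-a(x-y))K^j_\Omega(x,y)\bigr]\cdot(u\otimes u)(s,y)\,dy\,ds,
\end{split}
\end{equation}
$j=1,2$, in which $a$ is a \emph{cutoff}: a radial function in
$C_c^\infty(\R^2)$ equal to $1$ near the origin. In \cite{AKLN} this identity
provides bounds on smooth solutions with compactly supported vorticity, and
the desired solution is obtained as a limit of these. Our purpose is to prove
the same theorem more simply, by treating \eqref{e:Serfati} as the equation to
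be solved.

Here is the argument in the plane. Given a trial velocity $v$, let
$\omega_v$ be the result of transporting $\omega^0$ by the flow of $v$.
Insert $\omega_v$ and $v\otimes v$ on the right side of \eqref{e:Serfati},
and call the resulting velocity $\F v$. It is divergence-free, because $a$ is
radial. If $a$ has radius $R$, then
\[
\norm{\F v(t)}_\infty\le\norm{u^0}_\infty+CR\norm{\omega^0}_\infty
+\frac{Ct}{R}\norm{v}_\infty^2 .
\]
For a suitable $R$, therefore, $\F$ preserves a ball for a time comparable to
$1/\norm{\omega^0}_\infty$, however large the velocity may be. The iterates
of $\F$ converge, by the same estimate that proves uniqueness. There is one
obstruction: the curl of $\F v$ is not $\omega_v$. At a fixed point, however,
the discrepancy satisfies a homogeneous Gronwall inequality, and so vanishes.
Since $\norm{\omega}_\infty$ is conserved, the solution is global.

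Outside an obstacle, cutting off $K_\Omega$ destroys the divergence-free
condition, and derivatives of $K_\Omega$ are laborious to estimate. Both
problems disappear if the cutoff is applied \emph{before} the boundary
condition is imposed. Outside the unit disk, up to a term independent of $y$,
\[
G_\Omega(x,y)=g(x-y)-g(x^*-y),\qquad x^*=x/|x|^2 .
\]
We have reflected the point of observation $x$ and left the source $y$ alone,
as in Milne-Thomson's circle theorem \cite{MT}. As a function of $y$, the
kernel $K_\Omega$ is thus a constant plus a bounded linear combination of two
translates of $K$. We cut off each translate, and the whole-plane estimates
apply. A conformal map takes care of the shape of the obstacle.

The results are stated in Section~\ref{S:Results}. We prove existence, for
both kinds of domain at once, in Section~\ref{S:Existence}, and uniqueness
and continuous dependence in Section~\ref{S:Uniqueness}. The few kernel
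estimates that we use are proved, independently of these arguments, in
Section~\ref{S:Kernel}. Section~\ref{S:Comparison} discusses earlier proofs
and what we take from them. Appendix~\ref{A:Flow} constructs the flow map.

\section{Statement of results}\label{S:Results}

From now on, $\Omega$ is either $\R^2$ or the exterior of a bounded,
connected, simply connected domain with $C^\infty$ boundary. We put
$\Gamma=\partial\Omega$ and write $\norm{\cdot}_\infty$ for the supremum norm.
Unless we say otherwise, $C$ depends only on $\Omega$ and on the parameters
shown as subscripts. Let
\[
\mu(r)=r\bigl(1+\max\{0,-\log r\}\bigr),\qquad \mu(0)=0 .
\]
This function is continuous and increasing, $\mu(r)\ge r$, and
$\mu(cr)\le c\mu(r)$ for $c\ge1$.

\begin{definition}
The space $S$ consists of the bounded divergence-free vector fields $u$ on
$\Omega$ with $u\cdot n=0$ on $\Gamma$ (as a normal trace) and bounded curl.
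Its norm is $\norm{u}_S=\norm{u}_\infty+\norm{\curl u}_\infty$. We let
$V_T=L^\infty(0,T;S)\cap C([0,T]\times\Omega)$, with the norm of
$L^\infty(0,T;S)$.
\end{definition}

The following familiar facts are proved in Appendix~\ref{A:Flow}.

\begin{lemma}\label{L:Flow}
Every $v\in V_T$ is continuous on $[0,T]\times\ol\Omega$. For every $t$ we
have $\norm{v(t)}_S\le\norm{v}_{V_T}$ and
\begin{equation}\label{e:LL}
|v(t,x)-v(t,x')|\le\alpha\,\mu(|x-x'|),\qquad \alpha=C\norm{v}_{V_T}.
\end{equation}
There is a unique flow map $X\colon[0,T]\times\Omega\to\Omega$ with
$\partial_tX=v(t,X)$ and $X(0,x)=x$. Each $X(t)$ is a measure-preserving
homeomorphism of $\Omega$, and is H\"older continuous with exponent
$e^{-\alpha t}$, uniformly for $|x-x'|\le1$.
\end{lemma}

We use the notion of solution introduced in \cite{AKLN}.

\begin{definition}\label{D:Sol}
A field $u\in V_T$, with vorticity $\omega$ and flow map $X$, is a
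\emph{Serfati solution} with initial velocity $u^0=u(0)$ if
\begin{enumerate}
\item $\partial_t\omega+u\cdot\nabla\omega=0$ as distributions;
\item \eqref{e:Serfati} holds on $[0,T]\times\Omega$ for every cutoff $a$;
\item $\omega(t)\circ X(t)=\omega^0$ for every $t$;
\item the circulation of $u(t)$ around $\Gamma$ is constant, if
$\Gamma\ne\emptyset$.
\end{enumerate}
\end{definition}

The next two theorems contain the main results of \cite{AKLN}
(Theorems~2.5 and~2.7 in the arXiv version of January 2014).

\begin{theorem}\label{T:Existence}
For every $T>0$ and $u^0\in S$ there is exactly one Serfati solution $u$ on
$[0,T]$ with initial velocity $u^0$. It has a unique flow map $X$, which
preserves measure, and $X(t)\in C^{\beta(t)}$ with $\beta(t)=e^{-\alpha t}$,
$\alpha=C\norm{u}_{V_T}$. Moreover,
\begin{equation}\label{e:Growth}
\norm{u(t)}_S\le C\norm{u^0}_S\,e^{C\norm{u^0}_St}.
\end{equation}
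\end{theorem}

For $p\in(2,\infty]$, let $\norm{f}_{L^p_{uloc}}$ be the supremum of
$\norm{f}_{L^p(U)}$ over sets $U\subset\Omega$ of measure at most $1$. For two
initial velocities in $S$, put
\begin{equation}\label{e:s0}
s_0=\norm{u_1^0-u_2^0}_\infty+\norm{\omega_1^0-\omega_2^0}_{L^p_{uloc}} .
\end{equation}

\begin{theorem}\label{T:ContDep}
Let $u_1,u_2$ be Serfati solutions on $[0,T]$ with $\norm{u_i^0}_S\le N$, and
let $p\in(2,\infty]$. There is a constant $A$, depending only on $\Omega$,
$T$, $p$, and $N$, such that for all sufficiently small $s_0>0$ and all
$t\in(0,T]$,
\begin{equation}\label{e:ContDep}
\norm{u_1(t)-u_2(t)}_\infty\le As_0+A\,(As_0t)^{e^{-At}}\,|\log(As_0t)| .
\end{equation}
\end{theorem}

\begin{remark}
The corresponding bound in \cite{AKLN} has the smaller exponent
$e^{-At(1+t)}$ and additional factors greater than $1$. It is therefore a
consequence of \eqref{e:ContDep}.
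\end{remark}

We will use Osgood's lemma \cite[Lemma 5.2.1]{Chemin} in the following form,
obtained by comparison with the solution of $y'=A\mu(y)$, $y(0)=\eps$.

\begin{lemma}[Osgood]\label{L:Osgood}
Let $f\ge0$ be bounded and measurable, and suppose that
$f(t)\le\eps+A\int_0^t\mu(f(s))\,ds$ on $[0,T]$, where $\eps\ge0$. Then
$f(t)\le e\,\eps^{e^{-At}}$ whenever the right side is at most $1$. In
particular, $f\equiv0$ if $\eps=0$.
\end{lemma}

\section{Existence in the full plane and in an exterior domain}
\label{S:Existence}

We write the proof for an exterior domain. For the full plane, take $\Phi$
below to be the identity and $E=\R^2$, and delete every term involving
$\Phi^*$ or $\Gamma$.

\subsection{The Biot-Savart kernel by reflection}

Let $E=\{|\zeta|>1\}$, and let $\Phi\colon\Omega\to E$ be a conformal map
fixing $\infty$. Since $\Gamma$ is smooth, $\Phi$ extends to a $C^\infty$
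diffeomorphism of the closures \cite[Theorems 3.5 and 3.6]{Pom}. Together
with the Laurent expansion at infinity, this gives
\begin{equation}\label{e:Phi}
C^{-1}\le|\Phi'|\le C,\qquad |\Phi''(x)|\le C(1+|x|)^{-3}
\qquad\text{on }\ol\Omega .
\end{equation}
We extend $\Phi$ smoothly across the obstacle, not necessarily injectively.
Its first and second derivatives are then bounded on $\R^2$, so it is
Lipschitz. On $\ol\Omega$, let $\Phi^*=\Phi/|\Phi|^2$. This map is
anticonformal, sends $\Omega$ into the open unit disk, and agrees with $\Phi$
on $\Gamma$.

For a vector field $W$ on $\R^2$, define a vector field on $\ol\Omega$ by
\[
\M W=\adj(D\Phi)\,(W\circ\Phi)-\adj(D\Phi^*)\,(W\circ\Phi^*),
\]
where $\adj$ is the adjugate matrix. By the chain rule,
\begin{equation}\label{e:Circle}
\M\nabla^\perp\Psi=\nabla^\perp\bigl(\Psi\circ\Phi-\Psi\circ\Phi^*\bigr),
\end{equation}
and the stream function on the right vanishes on $\Gamma$. Hence, if $W$ is
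continuous and divergence-free with bounded curl, then $\M W$ is continuous,
divergence-free, and tangent to $\Gamma$, and
\begin{equation}\label{e:M}
\norm{\M W}_\infty\le C\norm{W}_\infty,\qquad
\curl\M W=|\Phi'|^2\Bigl((\curl W)\circ\Phi
-\frac{(\curl W)\circ\Phi^*}{|\Phi|^{4}}\Bigr).
\end{equation}
On the unit circle, $\Psi(\zeta)-\Psi(\zeta^*)$ has radial derivative
$2\partial_r\Psi$. By conformal invariance of circulation and the divergence
theorem, it follows that
\begin{equation}\label{e:Circ}
\text{the circulation of $\M W$ around $\Gamma$ is }
\ 2\int_{|\zeta|<1}\curl W .
\end{equation}

The Green's function of $E$ is
$\frac1{2\pi}\log\frac{|z-w|}{|1-\bar zw|}=g(z-w)-g(z^*-w)-g(z)$, and that of
$\Omega$ is obtained by setting $z=\Phi(x)$, $w=\Phi(y)$. So by
\eqref{e:Circle},
\begin{equation}\label{e:KOmega}
K_\Omega(x,y)=\M\bigl[K(\cdot-\Phi(y))\bigr](x)-c(x),
\end{equation}
where $c=\nabla^\perp(g\circ\Phi)$ does not depend on $y$. (In the plane,
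$c=0$.)

Now fix a cutoff $\chi$ with $0\le\chi\le1$, supported in the unit disk. For
$R\ge1$, split $K$ into
\[
k=\chi(\cdot/R)K,\qquad \ell=K-k .
\]
Both parts are divergence-free, since $K$ is tangent to circles about the
origin. Also $\ell$ is smooth, and
\begin{equation}\label{e:rho}
\curl\ell=:\rho\in C_c^\infty(\R^2),\qquad \curl k=\delta_0-\rho .
\end{equation}
For $\zeta\in\R^2$ and a function $f$ on $\R^2$, we write
$f_\zeta(y)=f(\zeta-\Phi(y))$, $y\in\ol\Omega$.

\subsection{The Serfati identity as a fixed-point equation}

For $\varphi\in C^\infty(\ol\Omega)$, let
$[\varphi]=\norm{\nabla^2\varphi}_{L^1(\Omega)}+\norm{\nabla\varphi}_\infty$.
When this is finite and $v\in S$, set
\[
B(v,\varphi)=-\int_\Omega\nabla\nabla^\perp\varphi\cdot(v\otimes v)
-\frac12\int_\Gamma|v|^2\,n\cdot\nabla^\perp\varphi .
\]
For vector-valued $\varphi$ we apply this to each component. Clearly,
\begin{equation}\label{e:B}
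|B(v,\varphi)-B(v',\varphi)|
\le C\,[\varphi]\bigl(\norm{v}_\infty+\norm{v'}_\infty\bigr)
\norm{v-v'}_\infty .
\end{equation}

Fix $u^0\in S$. For $v\in V_T$ with flow map $X$, let
$\omega_v(t)=\omega^0\circ X(t)^{-1}$, so that
$\norm{\omega_v(t)}_\infty=\norm{\omega^0}_\infty$. The next identity measures
how far $v$ is from transporting its own vorticity. Its test functions need
not vanish on $\Gamma$.

\begin{lemma}\label{L:Defect}
For $v\in V_T$ and $\varphi\in C_c^\infty(\ol\Omega)$,
\begin{equation}\label{e:Defect}
\int_\Omega\varphi\,(\omega_v(t)-\omega^0)-\int_0^tB(v(s),\varphi)\,ds
=\int_0^t\!\!\int_\Omega(\omega_v-\curl v)\,v\cdot\nabla\varphi .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $\int\varphi\,\omega_v(t)=\int\varphi(X(t,y))\,\omega^0(y)\,dy$
in time gives
\begin{equation}\label{e:Transport}
\int_\Omega\varphi\,(\omega_v(t)-\omega^0)
=\int_0^t\!\!\int_\Omega\omega_v\,v\cdot\nabla\varphi .
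\end{equation}
At a fixed time, $v$ lies in $H^1_{loc}(\Omega)$, because its divergence and
curl are bounded. Thus
$v\cdot\nabla v=\frac12\nabla|v|^2+(\curl v)v^\perp$, where
$v^\perp=(-v^2,v^1)$. The field
$Z=(v\cdot\nabla^\perp\varphi)v-\frac12|v|^2\nabla^\perp\varphi$ therefore
has the bounded divergence
\[
\dv Z=(\curl v)\,v\cdot\nabla\varphi
+\nabla\nabla^\perp\varphi\cdot(v\otimes v).
\]
As $Z\in C_c(\ol\Omega)$ and $v\cdot n=0$, the divergence theorem gives
$\int_\Omega(\curl v)\,v\cdot\nabla\varphi=B(v,\varphi)$. Integrate this in
time and subtract it from \eqref{e:Transport}.
\end{proof}

We now define the map to be iterated. For $v\in V_T$ and $\zeta\in\R^2$, let
\begin{equation}\label{e:F}
\begin{split}
W_v(t,\zeta)&=\int_\Omega k_\zeta\,(\omega_v(t)-\omega^0)
+\int_0^tB(v(s),\ell_\zeta)\,ds,\\
\F v(t)&=u^0+\M W_v(t).
\end{split}
\end{equation}
The first integral can also be written as
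\begin{equation}\label{e:Near}
\int_\Omega\bigl(k_\zeta\circ X(t)-k_\zeta\bigr)\,\omega^0 .
\end{equation}

\begin{prop}\label{P:Maps}
The map $\F$ sends $V_T$ into itself. There is a constant $C_0$, depending
only on $\Omega$, such that
\begin{align}
\norm{\F v(t)}_\infty&\le\norm{u^0}_\infty+C_0R\norm{\omega^0}_\infty
+C_0R^{-1}t\norm{v}_\infty^2,\label{e:Sup}\\
\norm{\curl\F v(t)}_\infty&\le
C_R\bigl(\norm{\omega^0}_\infty+t\norm{v}_\infty^2\bigr).\label{e:CurlSup}
\end{align}
\end{prop}

\begin{proof}
The kernel bounds \eqref{e:K1}, with \eqref{e:B} and \eqref{e:M}, give
\eqref{e:Sup}. The term \eqref{e:Near} is continuous in $(t,\zeta)$ by
\eqref{e:K3}, since $\norm{X(t)-X(t')}_\infty\le\norm{v}_\infty|t-t'|$. The
second term of $W_v$ is continuous as well, and may be differentiated in
$\zeta$ under the integrals: locally uniformly in $\zeta$, both
$\nabla_y^2\ell_\zeta$ and its $\zeta$-derivatives are $O((1+|y|)^{-3})$.

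The first term of $W_v(t)$ is the convolution $k*f$, where $f\circ\Phi=
|\Phi'|^{-2}(\omega_v(t)-\omega^0)$ on $\Omega$ and $f=0$ outside $E$. So
$\dv W_v=0$ and, by \eqref{e:rho},
\begin{equation}\label{e:Q}
\curl W_v=f-Q_v,\qquad
Q_v(t,\zeta)=\int_\Omega\rho_\zeta\,(\omega_v(t)-\omega^0)
-\int_0^tB(v(s),\rho_\zeta)\,ds .
\end{equation}
Since $f\circ\Phi^*=0$, \eqref{e:M} yields
\begin{equation}\label{e:CurlError}
\norm{\curl\F v(t)-\omega_v(t)}_\infty\le C\norm{Q_v(t)}_\infty .
\end{equation}
Bounding $Q_v$ by \eqref{e:K2} and \eqref{e:B} gives \eqref{e:CurlSup}. The
remaining conditions for $\F v\in V_T$ follow from the properties of $\M$.
\end{proof}

\begin{prop}\label{P:Fixed}
Let $R\ge1$. A field $u\in V_T$ is a Serfati solution with initial velocity
$u^0$ if and only if $u=\F u$.
\end{prop}

\begin{proof}
We first claim that if $\curl u=\omega_u$, then for every cutoff $a$ the
right side of \eqref{e:Serfati} equals $\M W_u(t,x)$. Fix $x\in\Omega$, and
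consider the following functions of $y$:
\begin{align*}
\kappa&=\M\bigl[k(\cdot-\Phi(y))\bigr](x),
&\lambda&=\M\bigl[\ell(\cdot-\Phi(y))\bigr](x),\\
\kappa_a&=a(x-y)K_\Omega(x,y),
&\lambda_a&=(1-a(x-y))K_\Omega(x,y).
\end{align*}
By \eqref{e:F},
\[
\M W_u(t,x)=\int_\Omega\kappa\,(\omega_u(t)-\omega^0)
+\int_0^tB(u(s),\lambda)\,ds .
\]
The right side of \eqref{e:Serfati} is the same expression with
$\kappa_a,\lambda_a$ in place of $\kappa,\lambda$. Indeed, $\lambda_a$
vanishes on $\Gamma$, so $B(u,\lambda_a)$ has no boundary term. By
\eqref{e:KOmega},
\[
\varphi:=\kappa-\kappa_a=\lambda_a-\lambda+c(x).
\]
The first formula shows that $\varphi$ has bounded support, and the second
that it is smooth on $\ol\Omega$. (In particular $[\lambda_a]<\infty$, so the
integrals in \eqref{e:Serfati} converge.) As $B$ vanishes on constants, the
two expressions differ by the left side of \eqref{e:Defect}, which is zero.
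This proves the claim.

A Serfati solution has $\curl u=\omega_u$ by (3) of Definition~\ref{D:Sol},
and then (2) and the claim give $u=\F u$.

Conversely, let $u=\F u$. Then $u(0)=u^0$. Put
$q(t)=\norm{\curl u(t)-\omega_u(t)}_\infty$, a bounded function. Observe that
$Q_u(t,\zeta)$ is the left side of \eqref{e:Defect} for $\varphi=\rho_\zeta$.
Thus \eqref{e:CurlError} and \eqref{e:K2} give
\[
q(t)\le C\norm{Q_u(t)}_\infty\le C_R\norm{u}_\infty\int_0^tq(s)\,ds .
\]
By Gronwall's lemma, $q\equiv0$ and $Q_u\equiv0$. This proves (3) of
Definition~\ref{D:Sol}. Then (1) follows from \eqref{e:Transport}, and (2)
from the claim. Finally, $\curl W_u=0$ in the unit disk by \eqref{e:Q}, so
\eqref{e:Circ} gives (4).
\end{proof}

A single stability estimate will give convergence of the iterates,
uniqueness, and continuous dependence.

\begin{prop}\label{P:Stab}
For $i=1,2$, let $\F_i$ be the map \eqref{e:F} for the data $u_i^0$, and let
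$v_i\in V_T$ have flow map $X_i$. Suppose that $\norm{u_i^0}_S\le L$ and
$\norm{v_i}_{V_T}\le L$. Let $s_0$ be as in \eqref{e:s0}, and put
\[
d(t)=\norm{v_1(t)-v_2(t)}_\infty,\qquad
h(t)=\norm{X_1(t)-X_2(t)}_\infty+\int_0^td(s)\,ds .
\]
Then, with $C$ depending only on $\Omega$, $R$, $L$, and $p$,
\begin{gather}
h(t)\le\int_0^t\bigl(2d(s)+C\mu(h(s))\bigr)\,ds,\label{e:Stab1}\\
\norm{\F_1v_1(t)-\F_2v_2(t)}_\infty\le Cs_0+C\mu(h(t)).\label{e:Stab2}
\end{gather}
\end{prop}

\begin{proof}
By \eqref{e:LL}, $|v_1(s,X_1)-v_2(s,X_2)|\le C\mu(h(s))+d(s)$, which gives
\eqref{e:Stab1}. The two terms of the form \eqref{e:Near} differ by
\[
\int_\Omega\bigl(k_\zeta\circ X_1(t)-k_\zeta\circ X_2(t)\bigr)\,\omega_1^0
+\int_\Omega\bigl(k_\zeta\circ X_2(t)-k_\zeta\bigr)(\omega_1^0-\omega_2^0).
\]
This is at most $C\mu(h(t))+Cs_0$ in absolute value, by \eqref{e:K3} and
\eqref{e:K4}. By \eqref{e:B} and \eqref{e:K1}, the two terms containing $B$
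differ by at most $C\int_0^td\le C\mu(h(t))$. Now \eqref{e:Stab2} follows
from \eqref{e:M}.
\end{proof}

\subsection{Proof of existence}

\begin{proof}[\textbf{Proof of existence in Theorem \ref{T:Existence}}]
We may assume that $u^0\ne0$. Choose $N>0$ and $R\ge1$ with
\begin{equation}\label{e:NR}
\norm{\omega^0}_\infty\le N,\qquad \norm{u^0}_\infty\le NR,
\end{equation}
and set $C_1=C_0+2$ and $\tau=(C_0C_1^2N)^{-1}$. Note that $\tau$ does not
depend on $R$.

\Step{Step 1. The iterates are bounded.}
On $[0,\tau]$, define $v_0(t)=u^0$ and $v_{n+1}=\F v_n$. If
$\norm{v_n}_\infty\le C_1NR$, then by \eqref{e:Sup},
\[
\norm{v_{n+1}}_\infty\le NR+C_0NR+C_0\tau C_1^2N^2R=C_1NR .
\]
So this bound holds for all $n$. By \eqref{e:CurlSup}, $(v_n)$ is bounded in
$V_\tau$.

\Step{Step 2. The iterates converge.}
Let $d_{mn}$ and $h_{mn}$ be the functions of Proposition~\ref{P:Stab} for the
pair $(v_m,v_n)$, with $s_0=0$. They are uniformly bounded. Let $\bar d(t)$
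and $\bar h(t)$ be their upper limits as $m,n\to\infty$. By \eqref{e:Stab2},
\begin{equation}\label{e:Iter}
d_{m+1,n+1}(t)\le C\mu(h_{mn}(t)),
\end{equation}
so $\bar d\le C\mu(\bar h)$. Then \eqref{e:Stab1} and the reverse Fatou lemma
give $\bar h(t)\le C\int_0^t\mu(\bar h(s))\,ds$. By Lemma~\ref{L:Osgood},
$\bar h\equiv0$, and hence $\bar d\equiv0$. Dominated convergence in
\eqref{e:Stab1} now shows that $h_{mn}\to0$ uniformly in $t$. By
\eqref{e:Iter}, $(v_n)$ converges uniformly on $[0,\tau]\times\ol\Omega$ to a
field $u$, which lies in $V_\tau$ by Step~1.

\Step{Step 3. The limit is a solution.}
For the pair $(v_n,u)$, \eqref{e:Stab1} and Lemma~\ref{L:Osgood} show that
$h\to0$ as $n\to\infty$. Thus $\F v_n\to\F u$ by \eqref{e:Stab2}, and
$u=\F u$. By Proposition~\ref{P:Fixed}, $u$ is a Serfati solution on
$[0,\tau]$.

\Step{Step 4. The solution is global.}
We have $\norm{\omega(\tau)}_\infty\le N$ and
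$\norm{u(\tau)}_\infty\le C_1NR$. So $u(\tau)$ satisfies \eqref{e:NR} with the
same $N$ and with $C_1R$ in place of $R$, and we can continue for another
interval of the same length $\tau$. The pieces join to form a Serfati
solution, because the flow maps compose and the identities \eqref{e:Serfati}
for consecutive intervals add. Starting from $N=\norm{u^0}_S$ and $R=1$, we
obtain a solution for all time with $\norm{u(t)}_\infty\le C_1^{j+1}N$ on
$[j\tau,(j+1)\tau]$. This gives \eqref{e:Growth}. The assertions about the
flow map are contained in Lemma~\ref{L:Flow}.
\end{proof}

\section{Uniqueness and continuous dependence on initial data}
\label{S:Uniqueness}

Let $u_1,u_2$ be Serfati solutions on $[0,T]$, and take $R=1$. By
Proposition~\ref{P:Fixed}, $u_i=\F_iu_i$. Proposition~\ref{P:Stab} with
$v_i=u_i$ then gives
\begin{equation}\label{e:Two}
d(t)\le Cs_0+C\mu(h(t)),\qquad h(t)\le As_0t+A\int_0^t\mu(h(s))\,ds,
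\end{equation}
where $C$ and $A$ depend only on $\Omega$, $p$, and a bound on
$\norm{u_i}_{V_T}$. We may assume that $A\ge eC$.

\begin{proof}[\textbf{Proof of uniqueness in Theorem \ref{T:Existence}}]
If $s_0=0$, then $h\equiv0$ by Lemma~\ref{L:Osgood}, and so $d\equiv0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:ContDep}}]
By uniqueness, both solutions satisfy \eqref{e:Growth}, so $A$ depends only on
$\Omega$, $T$, $p$, and $N$. Suppose that $As_0T\le\exp(-e^{AT})$. Fix
$t\in(0,T]$, and let $\eps=As_0t$ and $b=e^{-At}$. Then $e\eps^b\le1$, and
Lemma~\ref{L:Osgood} on $[0,t]$ gives $h(t)\le e\eps^b$. Hence
\[
\mu(h(t))\le\mu(e\eps^b)=e\,b\,\eps^b|\log\eps|\le e\,\eps^b|\log\eps| .
\]
Inserting this in the first inequality of \eqref{e:Two} gives
\eqref{e:ContDep}.
\end{proof}

\section{Estimates for the Biot-Savart kernel}\label{S:Kernel}

Only the whole-plane kernel has to be estimated. In the proof below we use
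nothing from the preceding sections beyond the notation and the properties of
$\Phi$.

\begin{prop}\label{P:Kernel}
Let $R\ge1$, $p\in(2,\infty]$, and $\zeta,\zeta'\in\R^2$, and let $X,X'$ be
measure-preserving homeomorphisms of $\Omega$. Then
\begin{gather}
\norm{k_\zeta}_{L^1(\Omega)}\le CR,\qquad[\ell_\zeta]\le C/R,\label{e:K1}\\
\norm{\rho_\zeta}_{W^{1,1}(\Omega)}+[\rho_\zeta]\le C_R,\label{e:K2}\\
\norm{k_\zeta\circ X-k_{\zeta'}\circ X'}_{L^1(\Omega)}
\le C_R\,\mu\bigl(|\zeta-\zeta'|+\norm{X-X'}_\infty\bigr),\label{e:K3}\\
\norm{(k_\zeta\circ X)f}_{L^1(\Omega)}\le C_{R,p}\norm{f}_{L^p_{uloc}}.
\label{e:K4}
\end{gather}
\end{prop}

\begin{proof}
By \eqref{e:Phi}, a change of variables and the chain rule give, for functions
$F$ on $\R^2$,
\begin{equation}\label{e:CV}
\norm{F_\zeta\circ X}_{L^1(\Omega)}\le C\norm{F}_{L^1(\R^2)},\qquad
[F_\zeta]\le C\bigl(\norm{\nabla^2F}_{L^1(\R^2)}+\norm{\nabla F}_\infty\bigr).
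\end{equation}
The second bound uses the integrability of $\Phi''$. These inequalities imply
\eqref{e:K2}. They also imply \eqref{e:K1}, because $\norm{k}_{L^1}\le R$ and
$|\nabla^j\ell(z)|\le C(R+|z|)^{-1-j}$ for $j=1,2$.

For \eqref{e:K4}, note that $k\in L^{p'}(\R^2)$, since the conjugate exponent
$p'$ is less than $2$. By \eqref{e:CV}, $k_\zeta\circ X$ has $L^{p'}$ norm at
most $C_{R,p}$ and vanishes off a set of measure at most $CR^2$. Divide that
set into pieces of measure at most $1$ and apply H\"older's inequality.

For \eqref{e:K3}, let $\delta>0$ and define
$\eta(z)=\min\{|z|^{-1},\delta|z|^{-2}\}$ for $|z|\le R$, and $\eta(z)=0$
otherwise. Then
$\norm{\eta}_{L^1}=2\pi\int_0^R\min\{1,\delta/r\}\,dr\le C_R\,\mu(\delta)$.
We claim that
\begin{equation}\label{e:Pointwise}
|k(z)-k(z')|\le C\bigl(\eta(z)+\eta(z')\bigr)\qquad\text{if }|z-z'|\le\delta .
\end{equation}
We may suppose that $|z|\le|z'|$, and that $|z|\le R$, since otherwise the
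left side vanishes. If $|z|\le2\delta$, use $|k(z)|+|k(z')|\le C/|z|$. If
$|z|>2\delta$, use the mean value theorem and $|\nabla k(w)|\le C|w|^{-2}$.
This proves \eqref{e:Pointwise}. Apply it with $z=\zeta-\Phi(X(y))$,
$z'=\zeta'-\Phi(X'(y))$, and $\delta=|\zeta-\zeta'|+C\norm{X-X'}_\infty$.
Integrating in $y$ by means of \eqref{e:CV} gives \eqref{e:K3}.
\end{proof}

\section{Comparison with other approaches}\label{S:Comparison}

The closest work is \cite{AKLN}, and behind it \cite{Serfati}. Splitting the
kernel, choosing the radius of the splitting to balance the two parts, and
proving uniqueness by comparing flow maps are all Serfati's ideas. The
identity \eqref{e:Serfati} and a boundary term like the one in $B$ come from
\cite{AKLN}. So does the idea of discarding $c(x)$ in \eqref{e:KOmega}, which
leaves the hydrodynamic kernel of Lin \cite{Lin}. Our estimate
\eqref{e:Stab2} is a version of their uniqueness estimate, and
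\eqref{e:Defect} rests on the integration by parts by which they derive
\eqref{e:Serfati}.

The existence proof in \cite{AKLN} approximates the data by smooth, compactly
supported fields, solves the equations for these by classical theory (outside
an obstacle, by Kikuchi's theorem \cite{Kikuchi}), and passes to the limit
successively in the flow maps, the vorticities, and the velocities.
Proposition~\ref{P:Fixed} makes all of this unnecessary. Their kernel
estimates are proved first in the plane, then outside a disk, where the
reflected source $y^*$ must be differentiated twice, and then outside a
general obstacle. Formula \eqref{e:KOmega} removes the last two stages. Beyond
elementary analysis, we have used only the smoothness of the Riemann map up to
the boundary, Osgood's lemma, and the existence of the flow of a log-Lipschitz
field.

An iteration built on an identity of Serfati type was used by Ambrose, Cozzi,
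Erickson, and Kelliher \cite{ACEK} for the surface quasi-geostrophic equation
in the plane. They obtain H\"older solutions for a short time, by means of
Littlewood-Paley estimates. Iterating on flow maps is a classical way to prove
Yudovich's theorem; see Marchioro and Pulvirenti \cite[Chapter 2]{MP}, and
\cite{CS,DL} for recent elementary treatments. The role of $\rho$ as a
mollifier associated with the Serfati identity appears in
\cite[Section 2]{CK}, building on \cite{Kelliher}. What we add is the Gronwall
argument that recovers the vorticity at a fixed point, on a time interval that
depends only on the vorticity, together with the splitting \eqref{e:F}, which
respects both incompressibility and the boundary condition.

In the full plane there are several other proofs. Those of Taniuchi
\cite{Taniuchi} and of Taniuchi, Tashiro, and Yoneda \cite{TTY} use
Littlewood-Paley theory. Chepyzhov and Zelik \cite{CZ} and Cobb and Koch
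\cite{CobbKoch} use local energy estimates and estimates on the pressure.
Cozzi and Kelliher \cite{CK} develop Serfati's method in weighted spaces. Some
of these works admit data that we do not consider, such as velocities growing
at infinity, and the energy method gives better bounds for large time than
\eqref{e:Growth}. None of them treats an obstacle.

\appendix

\section{The flow map}\label{A:Flow}

Reflection also reduces the regularity of fields in $S$ to the case of the
plane.

\begin{lemma}\label{L:Extend}
Every $u\in S$ extends to a bounded divergence-free field on $\R^2$ with
$|u(x)-u(x')|\le C\norm{u}_S\,\mu(|x-x'|)$.
\end{lemma}

\begin{proof}
First let $\Omega=\R^2$, take $R=1$, and write $u=\nabla^\perp\Psi$. We have
$k=\nabla^\perp\gamma$ for a compactly supported radial function $\gamma$, and
$\Delta\gamma=\delta_0-\rho$ by \eqref{e:rho}. Thus
$k*\Delta\Psi=\Delta\gamma*\nabla^\perp\Psi$, that is,
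\[
u=k*\curl u+\rho*u .
\]
The last term is Lipschitz, and the first has the required modulus of
continuity by \eqref{e:K3}, with $X$ and $X'$ the identity.

Now let $\Omega$ be an exterior domain. Extended by zero, $u$ is
divergence-free in $\R^2$, so $u=\nabla^\perp\psi$ for a Lipschitz function
$\psi$ that vanishes on $\Gamma$. By \eqref{e:Phi}, $\Psi=\psi\circ\Phi^{-1}$
has gradient and Laplacian bounded by $C\norm{u}_S$ in $E$. Set
$\Psi(\zeta)=-\Psi(\zeta^*)$ for $\frac12<|\zeta|<1$. For a test function
$\varphi$ supported in $\{\frac12<|\zeta|<2\}$, the function
$\tilde\varphi(\zeta)=\varphi(\zeta)-\varphi(\zeta^*)$ vanishes on the unit
circle. Conformal invariance of the Dirichlet integral then gives
\[
\Bigl|\int\nabla\Psi\cdot\nabla\varphi\Bigr|
=\Bigl|\int_E\nabla\Psi\cdot\nabla\tilde\varphi\Bigr|
=\Bigl|\int_E\tilde\varphi\,\Delta\Psi\Bigr|
\le C\norm{u}_S\norm{\varphi}_{L^1}.
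\]
So $\Delta\Psi$ is bounded across the circle. Multiply $\Psi$ by a fixed
smooth function equal to $0$ for $|\zeta|\le\frac23$ and to $1$ for
$|\zeta|\ge\frac34$. Then $U=\nabla^\perp\Psi$ lies in $S(\R^2)$ with norm at
most $C\norm{u}_S$, and the first case applies to it. The required extension
is $\nabla^\perp(\Psi\circ\Phi)=\adj(D\Phi)\,(U\circ\Phi)$, since $D\Phi$ is
bounded and Lipschitz on $\R^2$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{L:Flow}}]
Lemma~\ref{L:Extend} gives \eqref{e:LL} for almost every $t$. Since $v$ is
continuous on $[0,T]\times\Omega$, \eqref{e:LL} holds for every $t$. It
follows that $v$ is continuous on $[0,T]\times\ol\Omega$, and then that
$v(t)\in S$ with $\norm{v(t)}_S\le\norm{v}_{V_T}$ for every $t$. The explicit
extension in Lemma~\ref{L:Extend} respects locally uniform convergence on
$\ol\Omega$. So $v$ extends to a bounded, continuous, divergence-free field on
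$[0,T]\times\R^2$ that satisfies \eqref{e:LL}.

Such a field generates a unique flow of measure-preserving homeomorphisms of
$\R^2$; see \cite[Section 5.2]{Chemin} and \cite[Section 8.2]{MB}. As $v$ is
tangent to $\Gamma$, Peano's theorem on $\Gamma$ and uniqueness show that
trajectories through $\Gamma$ stay on $\Gamma$, forward and backward in time.
Hence $X(t)$ maps $\Omega$ onto itself. Finally, \eqref{e:LL} and
Lemma~\ref{L:Osgood} give
\[
|X(t,x)-X(t,x')|\le e\,|x-x'|^{e^{-\alpha t}}
\]
whenever the right side is at most $1$. For the other pairs with
$|x-x'|\le1$, the left side is at most $1+2t\norm{v}_\infty$, so the same
bound holds with this additional factor.
\end{proof}

\end{document}
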